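\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\begin{document}
\title{Many-body ground state of soft-core bosons on a sphere at high density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ penetrable bosons on a sphere directly from the many-body Hamiltonian, without assuming a condensate or a list of candidate structures. We prove that at high density the number of clusters is the largest number of points that can be placed more than one core diameter apart, so that the sequence of phases is that of the Tammes problem. We obtain the energy through order $N$ and show that each solid-solid boundary approaches its limiting radius as the inverse square root of the chemical potential. For a repulsion of height $\epsilon$, cluster order coexists with full phase coherence when $\epsilon N$ is large but below a constant times $\ln^2N$. At any fixed $\epsilon$, however small, the cluster populations instead differ by a bounded number of particles as $N\to\infty$, and the state is not a pure condensate. Above an explicit value of $\epsilon$, and at commensurate filling, coherence between clusters is lost entirely.
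\end{abstract}
\maketitle

\section{Introduction}

Bosons with a bounded repulsion respond to compression by piling up in clusters, and the resulting solid can remain phase coherent~\cite{Pomeau,Henkel,Cinti}. The production of shell-shaped ultracold gases~\cite{Carollo} makes it natural to ask what becomes of such a solid on a closed surface.

Prestipino and Giaquinta~\cite{PG} addressed this question for the penetrable-sphere model (PSM) on a sphere of radius $R$. They assumed a pure condensate, took its wave function to be a sum of Gaussians on one of ten polyhedra, and found seven cluster phases. In this mean-field (MF) scheme the number of clusters hardly depends on density, and each phase is supersolid at every chemical potential. They also noted that their list of phases was incomplete. Path-integral simulations of shell-trapped bosons have since confirmed the supersolid, and have revealed other arrangements, changes of cluster number at fixed $R$, and insulating cluster states~\cite{Ciardi,Layering,Costa,Review}.

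The rigorous results known to us on high-density ordering of soft particles concern classical systems~\cite{Suto} or the MF functional in flat space~\cite{ABJ,LN}. The closest is due to Aftalion, Blanc, and Jerrard~\cite{ABJ}. They showed that at strong coupling the MF minimizer for the PSM is governed by a packing problem, followed by the minimization of a sum of Dirichlet eigenvalues, and that its superfluid fraction is positive. That description of the MF limit is theirs. Beyond MF theory, reduced number fluctuations have been proved for bosons in an externally imposed double well~\cite{RS}.

In the present study we treat the exact ground state, where neither the condensate nor the wells are given in advance. We determine the number of clusters for every radius, with explicit errors at finite $N$. We then derive the correlation energy, the asymptotic law of the solid-solid boundaries, and a bound on the cluster populations. Finally, we identify one regime where supersolid order is present and another where it is destroyed. All the statements concern densities well above freezing, and none relies on simulation.

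The paper is organized as follows. Section II defines the model and recalls three theorems on graphs. In Sec.~III we give a short proof of cluster formation. Section IV contains the finer results on the energy and the phase diagram, and Sec.~V deals with supersolidity. We conclude in Sec.~VI. The longer proofs are in the Appendices.

\section{Model and theory}

We set $\hbar$, the particle mass, and the core diameter $\sigma$ equal to 1, but keep writing $\sigma$ for clarity. Let $d$ be the arc-length distance and $P_r$ the number of pairs $i<j$ with $d(x_i,x_j)\le r$. The Hamiltonian is
\be
H_N=T+\epsilon P_\sigma\,,\qquad T=-\frac12\sum_{i=1}^N\nabla_i^2\,,
\ee
with $\epsilon>0$ and $\sigma<\pi R$. Using the chord distance would only redefine $\sigma$. We put $g=\epsilon N$, so that the reduced density of Ref.~\cite{PG} is $g/(4\pi R^2)$. The letter $C$ stands for positive constants depending only on $R$.

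Since the potential is bounded, the lowest eigenfunction $\Psi$ of $H_N$ is unique, strictly positive, and continuously differentiable. It is therefore symmetric, and its energy $E_N$ can be bounded from above with trial functions of any permutation symmetry. It is also rotationally invariant, so order must be sought in the relative positions of the particles. Probabilities and averages $\langle\cdots\rangle$ refer to $\Psi$.

For $m\ge2$, let $d_m=R\theta_m$ be the largest possible minimum distance among $m$ points on the sphere. Finding $\theta_m$ is the Tammes problem. We define the packing number $n\ge2$ and two gaps by
\be
d_{n+1}\le\sigma<d_n\,,\qquad\delta=d_n-\sigma\,,\qquad\delta'=\sigma-d_{n+1}\,.
\ee
Thus $n$ is constant in the window $R_n<R\le R_{n+1}$, where $R_m=\sigma/\theta_m$. If $N$ particles are divided into $m$ groups of sizes $k_a$, the least possible number of pairs inside groups is
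\be
t_m=\min\sum_{a=1}^m\binom{k_a}{2}=\frac{N(N-m)+j(m-j)}{2m}\,,\qquad j=N\bmod m\,.
\ee

Take any configuration and any $r\ge d_{m+1}$, and join two particles by an edge when their distance exceeds $r$. The graph so obtained has no $m+1$ mutually adjacent vertices, an observation that goes back to Ref.~\cite{EMST}. Three theorems on such graphs then read as follows.
\begin{itemize}
\item[(i)] $P_r\ge t_m$ (Tur\'an~\cite{Turan}).
\item[(ii)] The particles can be divided into $m$ groups so that at most $P_r-t_m$ edges lie inside groups (F\"uredi~\cite{Furedi}).
\item[(iii)] If every particle has fewer than $3N/(3m-1)$ particles, itself included, within distance $r$, there is a division into $m$ groups with no edge inside any group (Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}).
\end{itemize}

We also need a measure of how far a state is from having $m$ equal clusters. For a division into $m$ groups, let $A$ count the overlapping pairs ($d\le\sigma$) belonging to different groups, and $B$ the non-overlapping pairs belonging to the same group. We define
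\be
D_m=\min\left\{A+B+\sum_a\binom{k_a}{2}-t_m\right\}\,,\qquad\Delta_m=\frac{\langle D_m\rangle}{N^2}\,,
\ee
where the minimum is over divisions. A small $\Delta_m$ means that there are $m$ nearly equal groups and that, up to a small fraction of pairs, two particles overlap exactly when they are in the same group. From $P_\sigma=\sum_a\binom{k_a}{2}+A-B$ we get
\be
D_m=P_\sigma-t_m+2\min B\,,\qquad|P_\sigma-t_m|\le D_m\,.
\label{Dm}
\ee

\section{Cluster formation at high density: An elementary proof}

For any $m$ with $d_m>\sigma$, draw caps of radius $(d_m-\sigma)/2$ around the points of an optimal Tammes arrangement. Distribute the particles as evenly as possible among the caps, each in the lowest Dirichlet mode of its cap. Particles in different caps do not interact. Moreover, the lowest Dirichlet eigenvalue of a cap does not exceed that of a flat disk of equal radius~\cite{Cheng}. Hence
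\be
E_N\le\epsilon t_m+N\kappa_m\,,\qquad\kappa_m=\frac{2j_0^2}{(d_m-\sigma)^2}\,,
\label{upper}
\ee
where $j_0=2.4048\ldots$ is the first zero of the Bessel function $J_0$. We take $m=n$ and write $\kappa=\kappa_n$. Together with (i), this gives
\be
0\le E_N-\epsilon t_n=\langle T\rangle+\epsilon\langle P_\sigma-t_n\rangle\le N\kappa\,,
\label{basic}
\ee
with $P_\sigma-t_n\ge0$. By (ii) and Eq.~(\ref{Dm}), $D_n\le3(P_\sigma-t_n)$. Therefore, for all $N$, $\epsilon$, and $R$,
\be
\Delta_n\le\frac{3\kappa}{g}=\frac{6j_0^2}{g\delta^2}\,.
\label{Deltan}
\ee
In words, {\em the exact ground state at high density consists of $n$ equal clusters}.

\begin{table}
\caption{Solved cases of the Tammes problem~\cite{Tammes}, and the radius above which each high-density phase appears. Since $\theta_5=\theta_6$ and $\theta_{11}=\theta_{12}$, the values $n=5$ and $n=11$ never occur.}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}l}
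\hline\hline
$n$ & $\theta_n$ (degrees) & $R_n/\sigma$ & arrangement as $R\downarrow R_n$\\
\hline
2 & 180 & 0.318 & antipodes\\
3 & 120 & 0.477 & equatorial triangle\\
4 & 109.47 & 0.523 & tetrahedron\\
6 & 90 & 0.637 & octahedron\\
7 & 77.87 & 0.736 & symmetry $C_{3v}$\\
8 & 74.86 & 0.765 & square antiprism\\
9 & 70.53 & 0.812 & symmetry $D_{3h}$\\
10 & 66.15 & 0.866 & symmetry $C_{2v}$\\
12 & 63.43 & 0.903 & icosahedron\\
13 & 57.14 & 1.003 & symmetry $C_{4v}$\\
14 & 55.67 & 1.029 & symmetry $D_{2d}$\\
\hline
24 & 43.69 & 1.311 & snub cube\\
\hline\hline
\end{tabular}
\end{table}

For large $N$, Eq.~(\ref{Deltan}) implies that $n$ particles drawn at random, one per cluster, are mutually more than $\sigma$ apart with probability $1-{\cal O}(\kappa/g)$. By compactness, such $n$-tuples approach the optimal Tammes arrangements as $R\downarrow R_n$. Table I lists the resulting phases. Several of them lie outside the catalog of Ref.~\cite{PG}. Conversely, the cubic phase found there does not survive compression, because the vertices of a cube are more than $\sigma$ apart only for $R>R_9$, where $n\ge9$.

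The number of clusters can also change greatly with density. At $R=1.4\sigma$ the solid found near freezing has twelve clusters~\cite{PG,Ciardi}, whereas $n\ge24$. Any state with twelve clusters of diameter at most $\sigma$ costs at least $\epsilon t_{12}$. For large $N$ it is already beaten by Eq.~(\ref{upper}) with $m=14$ when $g/168>\kappa_{14}\simeq89$, that is, at reduced densities above about 610.

\section{Results}

We first determine the term of order $N$ in the energy. Let
\be
\Lambda=\min\frac{1}{2n}\sum_{a=1}^n\int|\nabla u_a|^2\le\kappa\,,
\label{Lambda}
\ee
where the $u_a$ are normalized functions whose supports are mutually at least $\sigma$ apart. This is the spherical version of the shape problem of Ref.~\cite{ABJ}. In Appendix A we prove that, at fixed $R$,
\be
E_N=\epsilon t_n+N\Lambda+o(N)\qquad\mbox{whenever }N\to\infty\mbox{ and }g\to\infty\,,
\label{energy}
\ee
with no condition on the relative rates. The best pure condensate has instead the energy $E_N^{\rm MF}=\epsilon N(N-1)/(2n)+N\Lambda+o(N)$. At fixed $\epsilon$, the correlation energy per particle thus has the exact limit
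\be
\lim_{N\to\infty}\frac{E_N-E_N^{\rm MF}}{N}=-\frac{\epsilon}{2}\left(1-\frac1n\right)\,.
\label{corr}
\ee
We also evaluate $\Lambda$ at the lower end of the tetrahedral, octahedral, and icosahedral windows, where the coordination number is $Z=3,4,5$, respectively:
\be
\Lambda=\frac{2\lambda_Z}{\delta^2}\left[1+{\cal O}(\delta)\right]\,.
\label{polygon}
\ee
Here $\lambda_Z$ is the lowest Dirichlet eigenvalue of $-\nabla^2$ in the regular $Z$-gon of unit inradius ($\lambda_3=4\pi^2/9$, $\lambda_4=\pi^2/2$).

The chemical potential $\mu=E_N-E_{N-1}$ is controlled at every $N$. In Appendix B we show that, for $g\ge2\kappa$,
\be
\frac gn-\epsilon\le\mu\le\frac gn+\sqrt{2\kappa g}\,.
\label{mu}
\ee

Equation (\ref{Deltan}) still allows for many stray particles, and for population differences of order $\sqrt N$ at fixed $\epsilon$. Much more is true in the interior of a window. Assume that $\delta'>0$, $N\ge36n^2$, and $g\ge648n^4\kappa$, and set
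\be
p=(1+18n)\left(1+\frac{2592n^4}{\epsilon\delta'^2}\right)N\exp\left(-\frac{\delta'\sqrt g}{54n^3}\right)\,.
\label{p}
\ee
We prove in Appendix C that, {\em with probability at least $1-p$, every particle belongs to one of $n$ clusters of diameter at most $d_{n+1}$, the clusters are more than $\delta'/2$ apart, and their populations satisfy}
\be
|k_a-k_b|\le M\equiv1+\frac{3n\kappa}{\epsilon}\,.
\label{lock}
\ee
The constants are not optimized. What matters is that $p\to0$ as soon as $g$ exceeds a large multiple of $\ln^2N$, and that $M$ does not depend on $N$.

We now turn to the solid-solid boundaries. The bound (\ref{Deltan}) is useful only for $g\delta^2\gg1$, and we show that this scale is the true one. Take $n\ge3$ and let $n'$ be the packing number in the preceding window, so that $d_{n'+1}=d_n=\sigma+\delta$. Define
\be
S=\langle P_{\sigma+\delta}-P_\sigma\rangle\,,\qquad Q=\langle P_{\sigma+\delta}-t_{n'}\rangle\,,\qquad v=\|\nabla_1\Psi\|\,.
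\ee
Statement (ii) with $r=\sigma+\delta$ gives $\langle\min B\rangle\le Q+S$ for divisions into $n'$ groups. Equations (\ref{Dm}) and (\ref{upper}) then yield
\be
\langle D_{n'}\rangle\le3Q+S\,,\qquad\frac{Nv^2}{2}+\epsilon(Q-S)\le N\kappa_{n'}\,.
\label{QS}
\ee

To bound $S$, consider a cap of radius $s\in[\sigma,\sigma+\delta]$. Let $\bf W$ be the radial vector field of modulus $\tan(d/2R)/\tan(s/2R)$, where $d$ is the distance from the center. Inside the cap $|{\bf W}|\le1$ and $\nabla\cdot{\bf W}=[R\tan(s/2R)]^{-1}\le2/\sigma$. For real $f$, the divergence theorem applied to $f^2{\bf W}$ bounds the integral along the rim:
\be
\oint f^2\le2\|f\|\,\|\nabla f\|+\frac2\sigma\|f\|^2\,.
\ee
We apply this to $\Psi$ as a function of $x_1$, with the cap centered at $x_2$, and integrate over the other coordinates. The probability density of $d(x_1,x_2)$ at $s$ is then at most $2(v+1/\sigma)$, so that $S\le N^2\delta(v+1/\sigma)$. Inserting this in Eq.~(\ref{QS}) and maximizing over $v$, we find
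\be
\Delta_{n'}\le\frac{3\kappa_{n'}}{g}+\frac{4\delta}{\sigma}+4\delta v-\frac{3v^2}{2g}\le\frac{3\kappa_{n'}}{g}+\frac{4\delta}{\sigma}+\frac83g\delta^2\,.
\label{Deltanp}
\ee
The constant $\kappa_{n'}$ stays bounded as $\delta\to0$. Hence, just above $R_n$, the system has $n'$ clusters for $1\ll g\ll\delta^{-2}$ and $n$ clusters for $g\gg\delta^{-2}$.

The two structures exclude each other, since Eq.~(\ref{Dm}) gives $\Delta_n+\Delta_{n'}\ge(t_{n'}-t_n)/N^2\to\nu/2$, with $\nu=1/n'-1/n$. We may therefore locate the boundary between them, which is a crossover at finite $N$, by the condition $\Delta_n=\Delta_{n'}$. On this locus both quantities are at least $\nu/4-o(1)$. As $N,g\to\infty$, Eqs.~(\ref{Deltan}) and (\ref{Deltanp}) give
\be
\frac{3\nu}{32}-o(1)\le g\,\theta_n^2(R-R_n)^2\le\frac{24j_0^2}{\nu}+o(1)\,.
\label{line}
\ee
In view of Eq.~(\ref{mu}), {\em along each solid-solid boundary $R-R_n$ lies between two positive multiples of $\mu^{-1/2}$}.

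\section{Supersolidity of the cluster phases and its breakdown}

We characterize supersolidity by the coexistence of cluster order with phase coherence between different clusters. Let $Y=(x_2,\ldots,x_N)$ and introduce the conditional amplitude~\cite{Hunter} of the first particle:
\be
\Psi(x,Y)=F(Y)\psi_Y(x)\,,\qquad F>0\,,\qquad\int\psi_Y^2=1\,.
\label{cond}
\ee
We define
\be
q=\langle I[\psi_Y]\rangle\,,\qquad I[\psi]=\iint_{d(x,x')\le\sigma}\psi^2(x)\psi^2(x')\,.
\ee
This is the probability that two independent draws of one particle, with all the others frozen, fall within $\sigma$ of each other. It is $1/n$ for a particle shared equally by $n$ well-separated clusters, and 1 for a particle confined to one of them. For the best pure condensate, $q\to1/n$ at high density (Appendix A).

The quantity $q$ controls the long-range part of the density matrix $\gamma(x,x')=\langle\psi_Y(x)\psi_Y(x')\rangle$:
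\be
\frac{(1-q)^2}{C}\le{\cal L}\equiv\frac{1}{4\pi R^2}\iint_{d(x,x')>\sigma}\gamma(x,x')\le\sqrt{1-q}\,.
\label{odlro}
\ee
Indeed, let $J_k$ be the average of $\iint_{d>\sigma}[\psi_Y(x)\psi_Y(x')]^k$, so that $J_1=4\pi R^2{\cal L}$ and $J_2=1-q$. The Cauchy-Schwarz inequality gives $J_1^2\le J_0J_2$ and $J_2^2\le J_1J_3$. Here $J_0\le(4\pi R^2)^2$. The two-dimensional Gagliardo-Nirenberg inequality and Eq.~(\ref{basic}) give $J_3\le\langle\int\psi_Y^4\rangle\le C\langle1+\|\nabla\psi_Y\|^2\rangle\le C(1+2\kappa)$, and Eq.~(\ref{odlro}) follows.

In Appendix D we prove that, at fixed $R$,
\be
q=\frac1n+{\cal O}\left(\frac1g+\frac{g}{N^{1/12}}\right)\qquad\mbox{for}\quad1\le g\le\left(\frac{\ln N}{160R}\right)^2\,.
\label{coherent}
\ee
When $g\to\infty$ within this range, $\Delta_n\to0$ and $q\to1/n$, while $\cal L$ stays bounded away from zero. The exact ground state is then a supersolid, with condensation derived and not assumed.

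The outcome is different if the density grows at fixed $\epsilon$, with $\delta'>0$. In Appendix C we construct a permutation-invariant set $\cal G$, of probability at least $1-p$, on which Eq.~(\ref{lock}) holds. It has the following further property. If $(x,Y)$ and $(x',Y)$ both lie in $\cal G$, they induce the same clusters on $Y$, and $d(x,x')\le\sigma$ whenever $x$ and $x'$ join the same cluster.

Let $\pi_a(Y)$ be the conditional probability that $(x,Y)\in{\cal G}$ and $x$ joins cluster $a$. By the property just stated,
\be
q\ge\Big\langle\sum_a\pi_a^2\Big\rangle\,,\qquad\Big\langle\sum_a\pi_a\Big\rangle\ge1-p\,.
\label{pi}
\ee
Let $b_a(Y)$ be the population of cluster $a$ in $Y$, minus $(N-1)/n$. We put $b_a=0$ if no $(x,Y)$ lies in $\cal G$. The $b_a$ sum to zero and differ by at most $M+1$, so $\sum_ab_a^2\le n(M+1)^2/4$. By exchange symmetry, the mean population on $\cal G$ of the cluster containing particle 1 is the mean of $\sum_ak_a^2/N=N/n+{\cal O}(1/N)$. Subtracting the particle itself, we get
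\be
\Big\langle\sum_a\Big(\pi_a-\frac1n\Big)b_a\Big\rangle=\Big\langle\sum_a\pi_ab_a\Big\rangle\longrightarrow-\left(1-\frac1n\right)\,.
\ee
On the other hand, Eq.~(\ref{pi}) gives $\langle\sum_a(\pi_a-1/n)^2\rangle\le q-1/n+2p/n$. The Cauchy-Schwarz inequality now leads to
\be
\liminf_{N\to\infty}q\ge\frac1n+\frac{4(n-1)^2}{n^3(M+1)^2}\,.
\label{partial}
\ee
Thus {\em the pure-condensate picture fails at high density for every fixed $\epsilon>0$}.

Finally, suppose that $\epsilon>3n\kappa$ and that $n$ divides $N$. Then $M<2$, and on $\cal G$ each cluster contains exactly $N/n$ particles. The frozen configuration $Y$ has one cluster that is short of a particle, so only one $\pi_a$ can be non-zero. Equations (\ref{pi}) and (\ref{odlro}) give
\be
1-q\le2p\,,\qquad{\cal L}\le\sqrt{2p}\,.
\label{mott}
\ee
Coherence between clusters is exponentially small in $\sqrt N$. The ground state is a Mott-like cluster solid, although there is no external lattice.

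\section{Conclusions}

We have obtained the high-density phase diagram of PSM bosons on a sphere without the MF approximation and without an ansatz. The number of clusters is the packing number, the energy is given by Eq.~(\ref{energy}), and the boundaries between phases obey Eq.~(\ref{line}). The supersolid predicted in Ref.~\cite{PG} exists in the exact theory for $1\ll\epsilon N\le(\ln N/160R)^2$. At fixed $\epsilon$, however, compression locks the cluster populations. This reduces coherence and, under the conditions of Eq.~(\ref{mott}), destroys it.

Some questions remain open. Our bounds do not reach the freezing line, where variational theory and simulation are still the only guides, and they do not give the order of the solid-solid transitions. Away from the lower end of a window, we have only reduced the calculation of $\Lambda$ to the shape problem (\ref{Lambda}). For small $\epsilon$ we have proved only a partial loss of coherence. We have not computed the moment of inertia of the exact state.

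\appendix
\section{Proof of Eqs.~(\ref{energy}) and (\ref{polygon})}

We begin with the MF problem, adapting the argument of Ref.~\cite{ABJ}. Averaging (i) over independent points and letting $N\to\infty$ shows that $I[\psi]\ge1/n$ for every normalized $\psi$. Let
\be
L(g)=\min_\psi\left\{\frac12\|\nabla\psi\|^2+\frac g2\left(I[\psi]-\frac1n\right)\right\}\,.
\ee
This function is non-decreasing, and the trial state $n^{-1/2}\sum_au_a$ shows that $L\le\Lambda$. The minimizers are therefore bounded in $H^1$ and have $I\to1/n$ as $g\to\infty$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a function $\psi$ with $I[\psi]=1/n$ and $\frac12\|\nabla\psi\|^2\le L(\infty)$.

The density $\psi^2$ minimizes $I$. By the first variation and continuity, every cap of radius $\sigma$ centered on its support has mass $1/n$. Choose a maximal set of points in the support with mutual distances greater than $\sigma$. It has at most $n$ points, and their closed caps cover the support. Hence there are exactly $n$ caps, and they share no mass. Almost every point $x$ in cap $a$, with respect to $\psi^2$, lies outside the other caps and can replace the $a$th center. The cap around $x$ then also shares no mass with the other caps. It follows that $\psi$ splits into $n$ pieces of mass $1/n$ whose supports are at least $\sigma$ apart. Thus $L(\infty)=\Lambda$, and the minimum in Eq.~(\ref{Lambda}) is attained. This also proves the stated expansion of $E_N^{\rm MF}=\epsilon N(N-1)/(2n)+NL(g-\epsilon)$.

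For the exact energy, distribute the particles evenly among the optimal $u_a$, giving the surplus to the orbitals of lowest kinetic energy. This yields $E_N\le\epsilon t_n+N\Lambda$. Conversely, (i) implies that, for fixed $g_0\le g$,
\be
H_N-\epsilon t_n\ge T+\frac{g_0}{N}(P_\sigma-t_n)\,.
\label{mono}
\ee
For a one-body operator bounded below with compact resolvent, and a bounded pair potential scaled by $1/N$, the ground-state energy per particle converges to the Hartree minimum~\cite{LNR}. Applying this theorem to the right-hand side of (\ref{mono}) gives $\liminf(E_N-\epsilon t_n)/N\ge L(g_0)$. Letting $g_0\to\infty$ proves Eq.~(\ref{energy}).

Now let $n=4$, 6, or 12, and $\delta\to0$. Pick one point in the support of each optimal $u_a$. Since the Tammes optimum is unique in these cases~\cite{Tammes}, the points differ from the vertices of the nearest regular solid by tangent displacements $\xi_a=o(1)$, jointly orthogonal to infinitesimal rotations. If $e_{ab}$ is the unit tangent at vertex $a$ pointing to its neighbor $b$, the separation constraint reads
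\be
\xi_a\cdot e_{ab}+\xi_b\cdot e_{ba}\le\delta+{\cal O}(|\xi|^2)\,.
\label{edge}
\ee
The left-hand sides sum to zero over the edges, because $\sum_be_{ab}=0$. Each of them is therefore ${\cal O}(\delta+|\xi|^2)$ in modulus. Convex polyhedra with triangular faces are infinitesimally rigid~\cite{Dehn}, so $|\xi|={\cal O}(\delta)$. If one point is changed, the remaining $n-1$ still fix the solid to within ${\cal O}(\delta)$. All the supports thus lie within ${\cal O}(\delta)$ of the vertices of a single solid.

In normal coordinates at these vertices, let $h_{ab}$ be the maximum of $\xi\cdot e_{ab}$ over the $a$th support, and let $r_a=Z^{-1}\sum_bh_{ab}$. By Eq.~(\ref{edge}), the mean of the $r_a$ is at most $\delta/2+{\cal O}(\delta^2)$. The support lies in the polygon $\{\xi\cdot e_{ab}\le h_{ab}\ \mbox{for all }b\}$. The Minkowski average of the $Z$ copies of this polygon rotated by multiples of $2\pi/Z$ lies in the regular $Z$-gon of inradius $r_a$. The lowest Dirichlet eigenvalue is convex under Minkowski averages of convex sets~\cite{BL}, whence
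\be
\int|\nabla u_a|^2\ge\left[1-{\cal O}(\delta^2)\right]\frac{\lambda_Z}{r_a^2}\,.
\ee
Convexity of $r^{-2}$ gives the lower bound in Eq.~(\ref{polygon}). Regular $Z$-gons of inradius $\delta/2-{\cal O}(\delta^2)$, with sides facing the neighbors, give the matching upper bound.

\section{Duplicating a particle}

Using Eq.~(\ref{cond}), consider the $(N-1+k)$-particle states $F(Y)\psi_Y(z_1)\cdots\psi_Y(z_k)$ for $k=0,1,2$. Since $\int\psi_Y\nabla_Y\psi_Y=0$, all cross terms in the kinetic energy vanish, and the energy is exactly
\be
\langle F|H_{N-1}|F\rangle+k\int{\rm d}Y\,F^2\left[\langle\psi_Y|h_Y|\psi_Y\rangle+\frac12\|\nabla_Y\psi_Y\|^2\right]+\binom k2\epsilon q\,.
\label{copy}
\ee
Here $h_Y$ is the Hamiltonian of one particle in the field of the frozen particles $Y$. For $k=1$ this expression equals $E_N$. For $k=0$ and $k=2$ it bounds $E_{N-1}$ and $E_{N+1}$ from above. Therefore
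\be
E_{N+1}+E_{N-1}-2E_N\le\epsilon q\le\epsilon\,,
\label{concave}
\ee
with the convention $E_0=0$.

Iterating, $E_{N-i}-E_{N-i-1}\ge\mu-i\epsilon$. We sum over $0\le i<l\le N$ and use Eq.~(\ref{basic}), noting that $t_n$ drops by at most $N/n$ for each particle removed:
\be
l\mu-\frac{\epsilon\,l(l-1)}{2}\le E_N-E_{N-l}\le\frac{lg}{n}+N\kappa\,.
\ee
The choice $l=\lceil N\sqrt{2\kappa/g}\,\rceil$ gives the upper bound in Eq.~(\ref{mu}).

If $K_i$ is the number of other particles overlapping with particle $i$, we also have the operator inequality
\be
H_N\ge E_{N-1}+\epsilon K_i\,,
\label{remove}
\ee
valid on functions of any symmetry. Its average gives $\mu\ge2\epsilon t_n/N\ge g/n-\epsilon$, which is the lower bound.

\section{Perfect clustering and locking of the populations}

Throughout this Appendix $\eta=1/(18n^2)$ and $\ell=\delta'/2$. The assumptions then read $N\eta\ge2$ and $\sqrt{2\kappa g}\le g\eta$. We use the standard identity, valid for real Lipschitz $f$,
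\be
\langle f\Psi|H_N-E_N|f\Psi\rangle=\frac12\langle|\nabla f|^2\rangle\,,
\label{gs}
\ee
where the gradient acts on all coordinates.

We first show, by a weighted estimate of Agmon type~\cite{Agmon}, that no particle has too many neighbors. Let $w(d)$ equal 1 for $d\le\sigma-\ell$, vanish for $d\ge\sigma$, and be linear in between. Put
\be
y_i=\frac1N\sum_{j\ne i}w(d(x_i,x_j))-\frac1n\,.
\ee
Then $y_i\ge-1/n$ and $|\nabla y_i|^2\le[(N-1)^2+N-1]/(N\ell)^2\le\ell^{-2}$. Equations (\ref{remove}) and (\ref{mu}) give $H_N-E_N\ge g(y_i-\eta)$.

We take $f=\exp[\ell\sqrt{2g\eta}\,\max(y_i-3\eta,0)]$ in Eq.~(\ref{gs}). Where $y_i>3\eta$ we have $\frac12|\nabla f|^2\le g\eta f^2$. On the complement $f=1$ and $\nabla f=0$ almost everywhere. Consequently
\be
0\ge\left\langle g(y_i-\eta)f^2-\tfrac12|\nabla f|^2\right\rangle\ge g\eta\left\langle f^2\,{\bf 1}_{y_i>3\eta}\right\rangle-g\left(\frac1n+\eta\right)\,.
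\ee
Keeping only the region $y_i\ge4\eta$ and summing over $i$, we obtain
\be
{\rm Prob}\left(\max_iy_i\ge4\eta\right)\le p_0\equiv(1+18n)N\exp\left(-\frac{\delta'\sqrt g}{54n^3}\right)\,.
\label{tail}
\ee

Next comes a geometric step. Call two points neighbors if they are within $\sigma-\ell=d_{n+1}+\ell$ of each other, each point being its own neighbor. Suppose that each of $N'$ points has fewer than $\beta=N'(1/n+6\eta)$ neighbors. Since $\beta<3N'/(3n-1)$, statement (iii) provides a division into $n$ groups of diameter at most $d_{n+1}$.

In any such division every group has fewer than $\beta$ members, and hence more than $N'-(n-1)\beta>2N'/(3n)$. Each point then has fewer than $n\beta-N'=N'/(3n)$ neighbors outside its own group. Two points are thus in the same group if and only if they have more than $2N'/(3n)$ common neighbors, so the division is unique. Different groups are more than $\ell$ apart, since otherwise some point would be a neighbor of an entire second group.

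Because $N\eta\ge2$, this argument applies to every configuration in the open set ${\cal U}=\{\max_iy_i<5\eta\}$. It also applies to the $N+1$ points $(x,x',Y)$ whenever $(x,Y)$ and $(x',Y)$ lie in $\cal U$. By uniqueness, the division of $(x,x',Y)$ restricts to those of $(x,Y)$ and $(x',Y)$. This is the property used in Sec.~V. Furthermore, the subsets of $\cal U$ on which the particle labels are divided in a given way are finite in number, disjoint, and relatively closed. They are therefore open.

It remains to control the populations ${\bf k}=(k_1,\ldots,k_n)$. Let $\widetilde E({\bf k})\ge0$ be the ground-state energy, on the whole sphere, of a mixture of $n$ species in which only unlike particles interact. Each like pair contributes at most $\epsilon$ to $H_N$, so for $\sum_ak_a=N$
\be
G({\bf k})\equiv\epsilon\sum_a\binom{k_a}{2}+\widetilde E({\bf k})-E_N\ge0\,.
\label{G}
\ee
The function $\widetilde E$ is non-decreasing in each argument, as the interaction is repulsive. It is also concave in each argument, since Eq.~(\ref{copy}) holds without its last term when the two copies do not interact. Adding one particle to species $b$ therefore costs at most $\widetilde E({\bf k})/k_b$.

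We now move one particle from $a$ to $b$ and apply Eq.~(\ref{G}) to the new populations:
\be
G({\bf k})\ge\epsilon(k_a-k_b-1)-\frac{\widetilde E({\bf k})}{k_b}\,.
\ee
By Eq.~(\ref{basic}), $\widetilde E({\bf k})\le G({\bf k})+N\kappa$. On $\cal U$ we have $k_b>2N/(3n)$, and thus $2G\ge\epsilon(k_a-k_b-1)-3n\kappa/2$. If Eq.~(\ref{lock}) is violated, $k_a-k_b-1$ is, for some $a$ and $b$, a positive integer larger than $3n\kappa/\epsilon$. In that case $G\ge\epsilon/4$.

Finally, let $\chi$ equal 1 for $\max_iy_i\le4\eta$, vanish for $\max_iy_i\ge5\eta$, and be linear in $\max_iy_i$ in between. The function $\chi\Psi$ is a sum of $H^1$ pieces living on disjoint open sets, one for each division of the labels. On each piece all pairs inside a group overlap, so the expectation of $H_N-E_N$ is at least $G({\bf k})$ times the squared norm. By Eqs.~(\ref{gs}) and (\ref{tail}), the sum of these expectations is at most $p_0/(2\eta^2\ell^2)$. The pieces violating Eq.~(\ref{lock}) thus have total weight at most $2p_0/(\epsilon\eta^2\ell^2)$.

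Let $\cal G$ be the part of $\cal U$ where Eq.~(\ref{lock}) holds. Its complement has probability at most $p_0[1+2/(\epsilon\eta^2\ell^2)]=p$, as claimed.

\section{Proof of Eq.~(\ref{coherent})}

Let $u>0$ be the normalized ground state of $h=-\nabla^2/2+V$, where $0\le V\le g$ and $g\ge1$. The kernel of $e^{-th}$ lies between $e^{-gt}$ times the free heat kernel and the free kernel itself. The latter is at least $(2\pi t)^{-1}e^{-d^2/(2t)}$~\cite{CY}. Its expansion in spherical harmonics shows that it is at most $C/t$ for $t\le\pi R$. Choosing $t=\pi R/\sqrt{2g}$, we get
\be
\frac{\max u}{\min u}\le{\cal K}\equiv Ce^{\pi R\sqrt{2g}}\,.
\label{harnack}
\ee
The spectral gap of $h$ is the minimum, over non-constant $f$, of $\frac12\int u^2|\nabla f|^2/\min_c\int u^2(f-c)^2$. Comparing with the free gap $R^{-2}$, as in Ref.~\cite{KS}, we see that it is at least $\Gamma=(R{\cal K})^{-2}$. First-order perturbation theory, integrated along the segment joining two such potentials, then gives
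\be
\|u-u'\|\le\frac{\|V-V'\|_\infty}{\Gamma}\,.
\label{lip}
\ee

Put $s=\sigma N^{-1/3}$. In $h_Y$, replace the unit step by a smooth function that decreases from 1 at $\sigma-s$ to 0 at $\sigma$, with slope at most $2/s$ in modulus. The resulting operator is not larger than $h_Y$. Call $e_Y$ its lowest eigenvalue and $u_Y$ its ground state. The gap bound, Eq.~(\ref{harnack}), and Eq.~(\ref{lip}) give, in this order,
\begin{align}
\langle\psi_Y|h_Y|\psi_Y\rangle&\ge e_Y+\Gamma\left(1-\langle\psi_Y|u_Y\rangle^2\right)\ge e_Y+\frac\Gamma2\|\psi_Y-u_Y\|^2\,,\nonumber\\
\langle u_Y|h_Y|u_Y\rangle&\le e_Y+Cgs{\cal K}^2\,,\nonumber\\
\|\nabla_Yu_Y\|^2&\le2N\left(\frac{2\epsilon}{s\Gamma}\right)^2\,.
\end{align}
The energy of the trial state $F(Y)u_Y(x)$ is given by Eq.~(\ref{copy}) with $k=1$ and with $u_Y$ in place of $\psi_Y$. It cannot be lower than the energy of $\Psi$. The terms containing $H_{N-1}$ cancel in the comparison, and we are left with
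\be
\left\langle\|\psi_Y-u_Y\|^2\right\rangle\le C\zeta^2\,,\qquad\zeta=g{\cal K}^3N^{-1/6}\,.
\label{close}
\ee

Now write $Y=(x_2,Y')$, and let $u_{Y'}$ be the analogous orbital in the field of $Y'$ alone. By Eq.~(\ref{lip}), $\|u_Y-u_{Y'}\|\le\epsilon/\Gamma={\cal O}(\zeta)$. Let $\Pi_1$ and $\Pi_2$ project particles 1 and 2 onto $u_{Y'}$; these projectors commute. Equation (\ref{close}) gives $\|\Psi-\Pi_1\Psi\|={\cal O}(\zeta)$, and the same holds for $\Pi_2$ by exchange symmetry. Thus $\Psi$ is within ${\cal O}(\zeta)$ of $\Pi_1\Pi_2\Psi$, which is $u_{Y'}(x_1)u_{Y'}(x_2)$ times a function of $Y'$. Since $|I[\psi]-I[u]|\le4\|\psi-u\|$, it follows that
\be
\frac{2\langle P_\sigma\rangle}{N(N-1)}=\langle I[u_{Y'}]\rangle+{\cal O}(\zeta)=q+{\cal O}(\zeta)\,.
\ee
By Eq.~(\ref{basic}), the left-hand side is $1/n+{\cal O}(1/g+1/N)$. In the range stated in Eq.~(\ref{coherent}) we have ${\cal K}^3\le CN^{1/12}$, because $36\sqrt2\,\pi<160$. Hence $\zeta\le CgN^{-1/12}$, which completes the proof.

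\end{document}
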